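\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WFh}{\operatorname{WF}_h}
\newcommand{\comp}{{\operatorname{comp}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[The resonance gap for normally hyperbolic trapping]
{A short proof of the resonance gap for normally hyperbolic trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nonnenmacher and Zworski that a
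smooth, symplectic, normally hyperbolic trapped set produces a resonance
free strip with a polynomial resolvent bound. The codimension is arbitrary
and the stable and unstable distributions are only continuous. We recover
the full width of the strip and the logarithmic bound on the real axis,
and the exponent in the resolvent bound becomes explicit. Beyond standard
semiclassical analysis, the proof rests on a discrete maximum principle
and one commutator identity.
\end{abstract}

\maketitle

\section{Statement of results}

\subsection{Introduction}

We reprove, in its full generality, the resolvent estimate for normally
hyperbolic trapping due to Nonnenmacher--Zworski \cite[Theorem 2]{NZ}.
That estimate is the main result of their paper. From it they deduce
exponential decay of correlations in scattering problems and for contact
Anosov flows.

The example to keep in mind is $P=-h^2\Delta+V(x)$, with infinity replaced
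by an absorbing term $-iW$. Suppose that the trajectories which are never
absorbed fill a symplectic manifold $K$, and that the flow is hyperbolic
across $K$, with unstable volumes growing at rate at least $\lambda_0$.
The theorem says that $P-iW$ has no eigenvalues with
$\Im z\geq-h(\lambda_0/2-\epsilon)$ in the energy range considered, and
that its resolvent is bounded there by a power of $h$.

For analytic operators the strip was found by G\'erard--Sj\"ostrand
\cite{GS}. Wunsch--Zworski \cite{WZ} obtained polynomial bounds in a
narrow strip when the incoming and outgoing tails are regular
hypersurfaces. For smooth orientable tails of codimension one, Dyatlov
\cite{Dy} reached the optimal width by a short argument. It quantizes
defining functions of the tails, as do its later developments
\cite{Ji},\cite{Am}, and so it does not apply to merely continuous
distributions. Contact Anosov flows were treated by Tsujii \cite{Ts} and,
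in much greater detail, by Faure--Tsujii \cite{FT}.

The only earlier proof of the general statement known to us is the
original one. It constructs an escape function from invariant cone fields
and exponentiates it in a two-parameter calculus at the critical scale
$h^{1/2}$. Near $K$ it factorizes the propagator into Fourier integral
operators with metaplectic symbols. It also needs a parametrix for the
damped evolution, and complex interpolation. None of these constructions
appears below. We use the pseudodifferential calculus at a subcritical
scale, Egorov's theorem for bounded times, and the usual elliptic and
propagation estimates. No result of \cite{NZ} is assumed. The ideas taken
from that paper and from others are identified in \S\ref{out}.

\smallsection{Notation}
Unlabelled norms are $L^2$ norms or operator norms on $L^2$, and
$B\equiv B'$ means $\|B-B'\|=\cO(h^\infty)$. The parameter $h$ is always
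small. Constants do not depend on $h$, on the spectral parameter, or on
indices labelling bounded families of symbols. We fix a complete
Riemannian metric on $T^*X$, with distance $d$ and closed balls
$\BB(\rho,s)$. Other semiclassical notation is that of \cite{Zw} and
\cite[Appendix E]{DZ}.

\subsection{Motivation}\label{mot}

The number $\lambda_0/2$ can be seen in the model
$P=\frac12\sum_{j=1}^n\lambda_j(y_jhD_{y_j}+hD_{y_j}y_j)$ on $\RR^n$, with
$\lambda_j>0$. Here $\lambda_0=\sum\lambda_j$, and $v=e^{-itP/h}u$ is
given by
\[
v(y)=e^{-\lambda_0t/2}\,u(e^{-\lambda_1t}y_1,\dots,e^{-\lambda_nt}y_n).
\]
For $J\subset\{1,\dots,n\}$ put $\partial_J=\prod_{j\in J}\partial_{y_j}$.
Integrating once in each variable gives the classical inequality
\begin{equation}\label{eq:sob}
\sup|v|^2\leq\int\big|\partial_{y_1}\cdots\partial_{y_n}|v|^2\big|\,dy
\leq\sum_J\|\partial_Jv\|\,\|\partial_{J^c}v\|.
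\end{equation}
If $\|u\|=1$ and the semiclassical Fourier transform of $u$ is supported
in $|\eta|\leq r$, then
$\|\partial_Jv\|\leq\prod_{j\in J}(e^{-\lambda_jt}r/h)$. Each index occurs
exactly once in each term of \eqref{eq:sob}, and therefore
\[
\int_{|y|\leq r}|v|^2\,dy\leq C(r^2/h)^n\,e^{-\lambda_0t}.
\]
The argument needs only the evolution of the linear observables
$hD_{y_j}$. For a general operator that information comes from Egorov's
theorem.

\subsection{Assumptions and the result}

Let $X$ be a compact manifold with a smooth positive density $dx$.
Consider self-adjoint operators on $L^2(X,dx)$,
\[
P\in\Psi^m(X),\qquad W\in\Psi^{m'}(X),\qquad
m>0,\quad 0\leq m'\leq m,\quad W\geq0,
\]
whose principal symbols $p,w$ do not depend on $h$. The flow
$\varphi_t=\exp tH_p$ is assumed complete, and
\begin{equation}\label{eq:ell}
|p-iw|\geq\langle\xi\rangle^m/C-C .
\end{equation}
For a fixed $\delta>0$, the trapped set is the compact set
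\[
K=\{\rho\in T^*X:\ |p(\rho)|\leq\delta,\ \
w(\varphi_t(\rho))=0\ \text{ for all }t\in\RR\}.
\]
We assume that $dp\neq0$ on $K$, that $K\cap\WFh(W)=\varnothing$, and that
$K$ is a smooth symplectic submanifold, with boundary at the extreme
energies $p=\pm\delta$. Normal hyperbolicity means that there are
continuous flow-invariant bundles $E^\pm$ over $K$, of rank $d_\perp$, and
a number $\lambda>0$, such that
\begin{equation}\label{eq:NH}
\begin{gathered}
T_q(T^*X)=T_qK\oplus E^+_q\oplus E^-_q,\qquad q\in K,\\
|d\varphi_{\mp t}(q)v|\leq Ce^{-\lambda t}|v|,\qquad v\in E_q^\pm,\ \ t\geq0 .
\end{gathered}
\end{equation}
Finally, put
\[
\cJ(t)=\inf_{q\in K}\big|\det\big(d\varphi_t|_{E^+_q}\big)\big|,\qquad
\lambda_0=\liminf_{t\to\infty}\frac1t\log\cJ(t).
\]

\begin{thm}\label{t:1}
Under these assumptions, for all $\epsilon_0>0$ and $c_0>1/\lambda$ there
are $h_0,C>0$ with the following property. If $0<h<h_0$ and
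\begin{equation}\label{eq:z}
z\in[-\delta+\epsilon_0,\delta-\epsilon_0]-ih[0,\lambda_0/2-\epsilon_0],
\end{equation}
then $P-iW-z:H^m_h(X)\to L^2(X)$ is invertible and
\begin{equation}\label{eq:t1}
\|(P-iW-z)^{-1}\|_{L^2\to L^2}\leq Ch^{-1+c_0\Im z/h}\log(1/h).
\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorem 2]{NZ}, where $c_0$ is not specified. Two
further hypotheses made there are not needed: the bound
$1+w\geq\langle\xi\rangle^{m'}/C$, and the control of the derivatives of
$w$ by a power of $w$. For lower bounds on scattering resolvents, on and
below the real axis, see \cite{BBR} and \cite{DW}.
\end{rem}

We may assume $d_\perp\geq1$ and $\epsilon_0\leq\min(\delta,\lambda_0/2)$,
since otherwise the region \eqref{eq:z} is empty. For the rest of the
paper we fix
\begin{equation}\label{eq:par}
\lambda'\in(1/c_0,\lambda),\qquad\gamma=(\lambda_0-\epsilon_0)/2,\qquad
\delta_j=\delta-\epsilon_0/j,\quad j=1,2,3 .
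\end{equation}

\section{Outline of the proof of Theorem \ref{t:1}}\label{out}

We study the operator $M=Ae^{-iTP/h}$, where $T$ is a fixed time and $A$
is a cut-off to a fixed neighbourhood of $K$. Let $r=h^\alpha$ with
$\alpha$ slightly below $\frac12$, and let $\Pi$ be a cut-off to the
points at distance $\cO(r)$ from $K$.

\medskip\noindent{\bf Step 1.}
For $N\approx\beta\log(1/h)$, with $\beta$ small, we show in \S\ref{near}
that
\[
\|\Pi M^N\Pi\|^2\leq C(r^2/h)^{d_\perp}/\cJ(NT).
\]
By almost orthogonality it is enough to work along one trajectory in $K$,
where the argument of \S\ref{mot} applies. This is why the regularity of
$E^\pm$ and the dynamics inside $K$ play no role.

\medskip\noindent{\bf Step 2.}
The distance to $K$ is a convex function of time along approximate
trajectories (\S\ref{cld}). Hence $\Pi$ can be inserted anywhere in $M^n$,
except within a logarithmic time of either end. Together with Step 1 this
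gives $\|M^n\|\leq Ch^{-c_0\gamma}e^{-\gamma nT}$ for $n$ up to any
multiple of $\log(1/h)$ (\S\ref{away}).

\medskip\noindent{\bf Step 3.}
Propagation of singularities reduces the theorem to inverting
$I-e^{iTz/h}M$, which we do by a geometric series (\S\ref{pr}).

\medskip

The plan of deriving \eqref{eq:t1} from a dispersive bound at a scale
close to $h^{1/2}$ is that of \cite{NZ}, and the statement in Step 1 is
the counterpart of \cite[Proposition 5.1]{NZ}. Its proof builds on an idea
of Dyatlov \cite{Dy}: a state which is almost annihilated by the generator
of translations in the unstable direction cannot concentrate on $K$.
Linearizing along a trajectory for a short logarithmic time is familiar
from the propagation of wave packets; see \cite{CR}, and \cite{Ta} for
longer times near $K$ under a stronger hyperbolicity assumption. The
iteration of Egorov's theorem with cut-offs in Step 2 follows arguments
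such as those of \cite{DG}, and Step 3 is in the spirit of
\cite{NZ09},\cite{DZa}. What we add is the iterated commutator which
produces the unstable Jacobian (Lemma \ref{l:up}), and the use of
convexity in place of an escape function (Lemma \ref{l:conv}).

\section{Preliminaries}

\subsection{Semiclassical calculus}

Let $\frac14\leq\alpha<\frac12$ and $r=h^\alpha$. The value of $\alpha$ is
chosen in \S\ref{away}. The class $S_\alpha$ consists of $h$-dependent
functions supported in a fixed compact subset of $T^*X$ and satisfying
\begin{equation}\label{eq:S}
|\nabla^kb|\leq C_kr^{-k},\qquad k\geq0 .
\end{equation}
Fix a quantization with $\Op(1)=I$. We write $B\in\Psi_\alpha$ if
$B\equiv\Op(b)$ with $b\in S_\alpha$. If $b$ can be chosen with
$\supp b\subset Z$, we say that $B$ is \emph{supported in} $Z$. The set
$Z$ may depend on $h$.

We use the following standard facts; see
\cite[Chapters 4, 11, 14]{Zw} and \cite[\S3]{DG}. They hold uniformly on
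bounded sets of symbols, and also for $\alpha=0$.

\begin{itemize}
\item[(a)] Operators in $\Psi_\alpha$ have norm $\cO(1)$. So does the Weyl
quantization $b^w$ of any function on $\RR^{2n}$ satisfying \eqref{eq:S}.
\item[(b)] $\Op(b)\Op(b')\equiv\Op(c)$ with
$c\sim bb'+\sum_{j\geq1}h^jL_j(b,b')$, where $L_j$ is a bidifferential
operator of total order at most $2j$. The symbol of the adjoint, and the
Weyl symbol in a chart, have expansions of the same kind.
\item[(c)] (Egorov's theorem.) For bounded $t$,
$e^{itP/h}\Op(b)e^{-itP/h}\equiv\Op(b_t)$ with
$b_t\sim(b+\sum_{j\geq1}h^jL_{j,t}b)\circ\varphi_t$, where $L_{j,t}$ is a
differential operator of order at most $2j$.
\end{itemize}

All terms in these expansions are local. Thus a product is supported in
the intersection of the supports of its factors, and we can take
$\supp b_t\subset\varphi_{-t}(\supp b)$.

Let $f$ be bounded in $C^\infty_c$, up to an additive constant. We say
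that $f$, or $\Op(f)$, has \emph{size} $\tau\geq h$ on $Z$ if
$|\nabla^kf|\leq C_k\tau r^{-k}$ on $Z$ for all $k\geq0$. If
$B\in\Psi_\alpha$ is supported in $Z$, then by (b) the operator
$\tau^{-1}\Op(f)B$ is again in $\Psi_\alpha$ and supported in $Z$. Hence,
for symbols $f_j$ of sizes $\tau_j$ on $Z$,
\begin{equation}\label{eq:size}
\|\Op(f_1)\cdots\Op(f_k)B\|\leq C_k\,\tau_1\cdots\tau_k .
\end{equation}

Let $Z$ be any subset of a fixed compact set. Mollifying the indicator
function of its $r/2$-neighbourhood at scale $r/4$ gives a function
$\chi_Z$ which equals $1$ near $Z$ and is supported in the open
$r$-neighbourhood of $Z$. These functions are bounded in $S_\alpha$
\emph{uniformly in $Z$}. We put $\Pi_Z=\Op(\chi_Z)$. By (b),
\begin{equation}\label{eq:cut}
B\text{ is supported in }Z'\ \Longrightarrow\
(I-\Pi_Z)B\text{ is supported in }Z'\setminus Z .
\end{equation}

\subsection{Propagation along chains}

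For a fixed $T>0$, to be chosen in Lemma \ref{l:conv}, put
\[
U=e^{-iTP/h},\qquad\kappa=\varphi_T .
\]
Consider a product
\begin{equation}\label{eq:word}
B_nU^{\sigma_n}B_{n-1}\cdots B_1U^{\sigma_1}B_0,\qquad
\sigma_j=\pm1,\quad n=\cO(\log(1/h)),
\end{equation}
where the $B_j$ are bounded in $\Psi_\alpha$ and supported in subsets
$Z_j$ of a fixed compact set. A \emph{chain} for this product is a
sequence of points $\rho_j\in Z_j$, $0\leq j\leq n$, with
$d(\rho_j,\kappa^{\sigma_j}(\rho_{j-1}))\leq r$.

\begin{lem}\label{l:chain}
A product \eqref{eq:word} which has no chain is $\cO(h^\infty)$.
\end{lem}

\begin{proof}
Let $Y_j\subset Z_j$ be the set of endpoints of partial chains
$\rho_0,\dots,\rho_j$. Put $B_0'=B_0$ and
$B_j'=B_j\Pi_{\kappa^{\sigma_j}(Y_{j-1})}$. These operators form a bounded
family in $\Psi_\alpha$, and $B'_j$ is supported in $Y_j$. By (c) and
\eqref{eq:cut},
\[
B_jU^{\sigma_j}B'_{j-1}\equiv B'_jU^{\sigma_j}B'_{j-1}
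\]
uniformly in $j$. We can therefore replace $B_j$ by $B_j'$ for
$j=1,\dots,n$ in turn, with total error
$nC^n\cO(h^\infty)=\cO(h^\infty)$. Since $Y_n$ is empty, $B_n'\equiv0$.
\end{proof}

\subsection{Elliptic and propagation estimates}

Let $z$ satisfy \eqref{eq:z}, write $P_z=P-iW-z$, and let
$u\in C^\infty(X)$. By \eqref{eq:ell} the sets
\[
\Sigma=\{|p|\leq\delta_1,\ w=0\},\qquad
\Gamma=\{\rho:\ \varphi_{-t}(\rho)\in\Sigma\ \text{ for all }t\geq0\}
\]
are compact, and $P_z$ is elliptic outside $\Sigma$, including at fiber
infinity. The elliptic estimate \cite[Theorem E.33]{DZ} states that
\[
\|Bu\|_{H_h^m}\leq C\|P_zu\|+\cO(h^\infty)\|u\|
\quad\text{if }B\in\Psi^0,\ \ \WFh(B)\cap\Sigma=\varnothing .
\]
Since $w\geq0$, propagation of singularities \cite[Theorem E.47]{DZ} gives
\begin{equation}\label{eq:prop}
\|Bu\|_{H^m_h}\leq C\|B'u\|+Ch^{-1}\|P_zu\|+\cO(h^\infty)\|u\|
\end{equation}
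for $B,B'\in\Psi^\comp$ such that every backward trajectory starting in
$\WFh(B)$ meets the elliptic set of $B'$.

A backward trajectory starting outside $\Gamma$ meets the complement of
$\Sigma$, where the elliptic estimate applies. By a partition of unity,
\eqref{eq:prop} therefore holds for $B\in\Psi^0$, and \emph{the condition
on trajectories need only be checked on $\WFh(B)\cap\Gamma$}.

\section{Classical dynamics}\label{cld}

Since $K$ is symplectic, we can project $T_q(T^*X)$ along $T_qK$ onto the
symplectic orthogonal of $T_qK$. This projection commutes with
$d\varphi_t$. It is injective on $E^+$, with a uniformly bounded inverse.
Replacing $E^+$ by its image thus preserves \eqref{eq:NH}, $\lambda$ and
$\lambda_0$. As in \cite[\S4.1]{NZ}, we may therefore assume that
\begin{equation}\label{eq:orth}
\omega(e,v)=0,\qquad e\in E_q^+,\ \ v\in T_qK ,
\end{equation}
where $\omega$ is the symplectic form.

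\subsection{Convexity of the distance to the trapped set}

\begin{lem}\label{l:conv}
There are $T>0$ with $\mu=e^{\lambda'T}\geq2$, and constants
$\epsilon_1\in(0,1)$, $C_1>0$, for which the following holds. If $s\geq0$
and the points
\[
\rho_0,\dots,\rho_n\in V=\{d(\bullet,K)\leq\epsilon_1,\ |p|\leq\delta_2\}
\]
satisfy $d(\rho_j,\kappa(\rho_{j-1}))\leq s$, then
\begin{equation}\label{eq:conv}
d(\rho_j,K)\leq\mu^{-j}d(\rho_0,K)+\mu^{j-n}d(\rho_n,K)+C_1s .
\end{equation}
\end{lem}

\begin{proof}
For $v\in T_q(T^*X)$ let $[v]$ be the distance from $v$ to $T_qK$. It is
uniformly comparable to $|v_+|+|v_-|$, where $v_\pm$ are the components of
$v$ in $E_q^\pm$. So \eqref{eq:NH} gives
\[
[d\varphi_Tv]+[d\varphi_{-T}v]\geq ce^{\lambda T}[v],
\]
with $c>0$ independent of $T$. Fix $T$ so large that $\mu\geq2$ and
$ce^{\lambda T}\geq\mu+1$.

If $\epsilon_1$ is small, each $\rho\in V$ can be written as $\exp_q v$,
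with $q\in K$ away from the boundary and $|v|=[v]=d(\rho,K)$. By Taylor's
formula, $d(\varphi_{\pm T}(\rho),K)=[d\varphi_{\pm T}v]+\cO(|v|^2)$.
After decreasing $\epsilon_1$ we get
\[
d(\kappa(\rho),K)+d(\kappa^{-1}(\rho),K)\geq(\mu+\mu^{-1})\,d(\rho,K),
\qquad\rho\in V.
\]
The numbers $d_j=d(\rho_j,K)$ therefore satisfy
$d_{j+1}+d_{j-1}\geq(\mu+\mu^{-1})d_j-Cs$. Take $C_1=2C$, and let $y_j$ be
the left side of \eqref{eq:conv} minus the right side. As
$\mu+\mu^{-1}\geq\frac52$, we have
\[
y_{j+1}+y_{j-1}\geq(\mu+\mu^{-1})y_j\quad(0<j<n),\qquad y_0,\,y_n\leq0 .
\]
Such a sequence cannot have a positive maximum.
\end{proof}

\subsection{Choice of the cut-off}

\begin{lem}\label{l:a}
There is $a\in C_c^\infty(T^*X;[0,1])$, supported in $V$, such that
\begin{itemize}
\item[(i)] $\varphi_{-t}(\supp a)\cap\WFh(W)=\varnothing$ for
$0\leq t\leq T$;
\item[(ii)] every backward trajectory starting in $\Gamma$ meets
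$\{a=1\}$;
\item[(iii)] $a=1$ near $\Gamma\cap\kappa^{-1}(\supp a)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $a$ equal $1$ near $\{d(\bullet,K)\leq\epsilon,\ |p|\leq\delta_1\}$
and be supported in $\{d(\bullet,K)\leq2\epsilon,\ |p|\leq\delta_2\}$.
The compact sets $\varphi_{-t}(\Gamma)$ decrease to
$K\cap\{|p|\leq\delta_1\}$ as $t\to\infty$. This gives (ii), and also a
time $t_1\geq 0$ such that $\varphi_{-t}(\Gamma)\subset V$ for
$t\geq t_1$. As $K$ is invariant, for small $\epsilon$ we have
\[
\varphi_{-t}(\supp a)\subset V\setminus\WFh(W),\qquad0\leq t\leq t_1+T,
\]
which gives (i). If $\rho\in\Gamma$ and $\kappa(\rho)\in\supp a$, it
follows that the whole backward trajectory of $\kappa(\rho)$ lies in $V$.
Apply \eqref{eq:conv} with $s=0$ to
$\kappa^{-n}(\rho),\dots,\rho,\kappa(\rho)$ and let $n\to\infty$. The
result is $d(\rho,K)\leq2\epsilon/\mu\leq\epsilon$, which proves (iii).
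\end{proof}

We now define
\[
A=\Op(a),\qquad M=AU .
\]
The sharp G{\aa}rding inequality gives $\|A\|\leq1+\cO(h)$, so that
\begin{equation}\label{eq:triv}
\|M^n\|\leq2\quad\text{for }n=\cO(\log(1/h)).
\end{equation}

\section{Analysis near the trapped set}\label{near}

Let $\Lambda\geq2$ be a Lipschitz constant for $\kappa^{\pm1}$ on
$\{d(\bullet,K)\leq1\}$. Fix $\beta>0$, independent of $\alpha$, such that
\begin{equation}\label{eq:beta}
16(d_\perp+1)\beta\log\Lambda\leq1,\qquad 1/\lambda'+\beta T\leq c_0 .
\end{equation}
Put $N=\lfloor\beta\log(1/h)\rfloor$ and $R=\Lambda^N$. Then $R\to\infty$
as $h\to0$ and, since $r\leq h^{1/4}$,
\begin{equation}\label{eq:R}
N\leq R,\qquad rR^{8}\leq rR^{4d_\perp+4}\leq1 .
\end{equation}
With $C_1$ from Lemma \ref{l:conv}, define
\begin{equation}\label{eq:Z}
Z=\{\rho\in V:\ d(\rho,K)\leq(C_1+2)r\},\qquad\Pi=\Pi_Z .
\end{equation}

\begin{prop}\label{p:disp}
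We have $\|\Pi M^N\Pi\|^2\leq C(r^2/h)^{d_\perp}/\cJ(NT)$.
\end{prop}

Since $\cJ(NT)\leq R^{d_\perp}\leq1/h$, errors $\cO(h^\infty)$ are
harmless in the proof.

\subsection{An uncertainty principle}

We begin with a phase space version of \eqref{eq:sob}. Given operators
$F_1,\dots,F_{d_\perp}$ and $J\subset\{1,\dots,d_\perp\}$, we write $F_J$
for the product of the $F_j$, $j\in J$, in decreasing order of $j$.

\begin{lem}\label{l:up}
Let $H\subset\RR^{2n}$ be a linear subspace, and let
$q,e_1,\dots,e_{d_\perp}\in\RR^{2n}$. Assume that the distance from
$\sum t_je_j$ to $H$ is at least $|t|/C$ for all $t\in\RR^{d_\perp}$. Let
$\hat f_j$ be the Weyl quantization of $f_j(\rho)=\omega(e_j,\rho-q)$. If
$b$ satisfies \eqref{eq:S} and is supported within distance $Cr$ of $q+H$,
then
\[
|\langle b^wv,v\rangle|\leq C'(r/h)^{d_\perp}
\sum_J\|\hat f_Jv\|\,\|\hat f_{J^c}v\|,\qquad v\in\mathscr S(\RR^n).
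\]
\end{lem}

\begin{proof}
Define
\[
g(\rho)=\int_{[0,\infty)^{d_\perp}}b\Big(\rho-\sum t_je_j\Big)\,dt,
\qquad\text{so that}\quad
\partial_{e_1}\cdots\partial_{e_{d_\perp}}g=b .
\]
For each $\rho$ the integrand is supported in a set of diameter $\cO(r)$.
Hence $r^{-d_\perp}g$ satisfies \eqref{eq:S}, and
$\|g^w\|\leq Cr^{d_\perp}$. Because $f_j$ is affine,
$[\hat f_j,g^w]=\pm ih(\partial_{e_j}g)^w$ with no remainder. It follows
that
\[
b^w=\pm(ih)^{-d_\perp}
[\hat f_1,[\hat f_2,\dots,[\hat f_{d_\perp},g^w]\dots]] .
\]
The $\hat f_j$ are symmetric, so the iterated commutator expands into
$\sum_J\pm(\hat f_J)^*g^w\hat f_{J^c}$. This gives the lemma.
\end{proof}

\subsection{Reduction to one trajectory}

Put $\ell=rR^2$, and let $\{q_i\}$ be a maximal $\ell$-separated subset of
$K\cap\{|p|\leq\delta_3\}$. The balls $\BB(q_i,2\ell)$ cover
$\supp\chi_Z$. A partition of unity at scale $\ell$ gives
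$\Pi=\sum_iB_i$, where the $B_i$ are bounded in $\Psi_\alpha$ and
supported in $\supp\chi_Z\cap\BB(q_i,3\ell)$. Put $Q_i=\Pi M^NB_i$.

After $k$ steps, each chain considered below differs from the exact orbit
of its initial point by at most
$r(1+\Lambda+\dots+\Lambda^{k-1})\leq r\Lambda^k$. A chain for
\[
Q_i^*Q_j=B_i^*U^{-1}A^*\cdots U^{-1}(A^*\Pi^*\Pi A)U\cdots AUB_j
\]
makes $N$ steps forward and $N$ steps back, so it ends within
$r\Lambda^{2N}=\ell$ of its initial point. By Lemma \ref{l:chain},
$Q_i^*Q_j\equiv0$ when $d(q_i,q_j)>7\ell$. In that case $Q_iQ_j^*\equiv0$
as well, since $B_iB_j^*\equiv0$. For each $i$ there are $\cO(1)$
remaining indices $j$, and the total number of indices is polynomial in
$1/h$. The Cotlar--Stein lemma \cite[Appendix C]{Zw} gives
\begin{equation}\label{eq:CS}
\|\Pi M^N\Pi\|\leq C\max_i\|\Pi M^NB_i\|+\cO(h^\infty).
\end{equation}

From now on we fix $i$; all bounds will be uniform in $i$. For
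$0\leq k\leq N$ put
\[
B=B_i,\qquad q^k=\kappa^k(q_i),\qquad\tau=\ell R=rR^3,\qquad
\Pi_k=\Pi_{\BB(q^k,4\tau)} .
\]
A chain for $M^kB$ ends within $\Lambda^k(3\ell+r)\leq4\tau$ of $q^k$. By
\eqref{eq:cut} and Lemma \ref{l:chain},
\begin{equation}\label{eq:loc}
M^kB\equiv\Pi_kM^kB .
\end{equation}

\subsection{Evolution of linear observables}

By the singular value decomposition, $E^+_{q^N}$ has an orthonormal basis
$e_1,\dots,e_{d_\perp}$ whose image under $d\kappa^{-N}$ is orthogonal.
Put $e_j^k=d\kappa^{k-N}e_j\in E^+_{q^k}$ and $s_j=|e_j^0|$. Then
\begin{equation}\label{eq:s}
|e_j^k|\leq C,\qquad s_j\geq1/R,\qquad
s_1\cdots s_{d_\perp}\leq1/\cJ(NT).
\end{equation}

Take a finite atlas of $X$ in whose charts $dx$ is Lebesgue measure. For
each $k$ choose a chart and an operator $\Theta_k\in\Psi^\comp$, from a
fixed finite family, such that the kernel of $\Theta_k$ is compactly
supported in the chart and $\Theta_k=I$ microlocally on a ball of fixed
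radius around $q^k$. In the induced coordinates $\rho=(x,\xi)$ define
\[
f_j^k(\rho)=\omega(e_j^k,\rho-q^k),\qquad F_j^k=\hat f_j^k\,\Theta_k .
\]
Here $\hat f_j^k$ is a first order differential operator. The $F_j^k$ are
bounded in $\Psi^\comp$, and near $q^k$ the full symbol of $F_j^k$ is
$f_j^k+\cO(h|e_j^k|)_{C^\infty}$.

\begin{lem}\label{l:lin}
For every $J\subset\{1,\dots,d_\perp\}$,
\[
\|F_J^NM^NB\|\leq C\prod_{j\in J}(rs_j).
\]
\end{lem}

\begin{proof}
The support of $B$ lies within $C(r+\ell^2)\leq C'r$ of the affine space
$q^0+T_{q^0}K$. By \eqref{eq:orth}, $f_j^0$ vanishes on that space. Hence
$F_j^0$ has size $rs_j$ on the support of $B$, and \eqref{eq:size} gives
\begin{equation}\label{eq:init}
\|F_J^0B\|\leq C\prod_{j\in J}(rs_j).
\end{equation}

Next we compare consecutive times. Since $\kappa$ is symplectic and
$d\kappa\,e_j^k=e_j^{k+1}$, the function $f_j^{k+1}\circ\kappa-f_j^k$
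vanishes at $q^k$ together with its differential. Put $c=a(q^{k+1})$. By
Egorov's theorem with $\alpha=0$, and since $h\leq r^2\leq\tau^2$, on
$\BB(q^k,5\tau)$
\[
\begin{gathered}
F_j^k\ \text{ and }\ U^{-1}AU-c\ \text{ have size }\tau,\\
U^{-1}F_j^{k+1}U-F_j^k\ \text{ has size }\tau^2 .
\end{gathered}
\]
The operator $\Pi_k$ is supported in that ball. By \eqref{eq:size}, both
\[
U^{-1}F_J^{k+1}M\Pi_k=(U^{-1}F_J^{k+1}U)(U^{-1}AU)\Pi_k
\]
and $U^{-1}MF_J^k\Pi_k=(U^{-1}AU)F_J^k\Pi_k$ are equal to
$cF_J^k\Pi_k+\cO(\tau^{|J|+1})$. In view of \eqref{eq:loc}, this shows
that
\[
F_J^{k+1}M^{k+1}B=M\,F_J^kM^kB+\cO(\tau^{|J|+1}).
\]
Iterating and using \eqref{eq:triv}, we find
\[
\|F_J^NM^NB\|\leq2\|F_J^0B\|+CN\tau^{|J|+1}.
\]
The first term is bounded by \eqref{eq:init}. For the second,
\eqref{eq:R} and \eqref{eq:s} give
\[
N\tau^{|J|+1}\leq(r/R)^{|J|}\,rR^{4|J|+4}\leq(r/R)^{|J|}
\leq\prod_{j\in J}(rs_j).\qedhere
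\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:disp}]
Let $\|u\|=1$, and regard $v=\Theta_N\Pi_NM^NBu$ as a smooth compactly
supported function in the chart chosen for $q^N$. By \eqref{eq:loc} and
the choice of $\Theta_N$,
\[
\hat f^N_Jv=F_J^NM^NBu+\cO(h^\infty)_{L^2}
\]
for all $J$, including $J=\varnothing$. In the same chart,
$(\Pi\Pi_N)^*\Pi\Pi_N$ has a Weyl symbol $b\in S_\alpha$ supported in
$\supp\chi_Z\cap\BB(q^N,5\tau)$. This set lies within
$C(r+\tau^2)\leq C'r$ of $q^N+T_{q^N}K$. The angle between $E^+$ and $TK$
is bounded below, so Lemma \ref{l:up} applies with $H=T_{q^N}K$. Combining
it with Lemma \ref{l:lin}, we obtain
\[
\|\Pi M^NBu\|^2=\langle b^wv,v\rangle+\cO(h^\infty)
\leq C(r/h)^{d_\perp}\,r^{d_\perp}s_1\cdots s_{d_\perp}.
\]
The proposition now follows from \eqref{eq:s} and \eqref{eq:CS}.
\end{proof}

\section{Estimates for long times}\label{away}

We now fix $\alpha\in[\frac14,\frac12)$ so close to $\frac12$ that
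$(1-2\alpha)d_\perp<\epsilon_0\beta T/2$. For large $t$ we have
$\cJ(t)\geq e^{(2\gamma+\epsilon_0/2)t}$, with $\gamma$ as in
\eqref{eq:par}. Proposition \ref{p:disp} then gives, for small $h$,
\begin{equation}\label{eq:block}
\|\Pi M^N\Pi\|\leq e^{-\gamma NT}.
\end{equation}

\begin{prop}\label{p:long}
Put $t_h=c_0\log(1/h)$. For every $L>0$ and all sufficiently small $h$,
\[
\|M^n\|\leq C\min\big(1,e^{-\gamma(nT-t_h)}\big),\qquad
0\leq n\leq L\log(1/h).
\]
\end{prop}

\begin{proof}
Let $n_0$ be the least integer with $\mu^{-n_0}\leq r$. Since $2\alpha<1$,
\eqref{eq:beta} gives
\begin{equation}\label{eq:n0}
(2n_0+N)T\leq t_h+2T .
\end{equation}
In view of \eqref{eq:triv}, it remains to prove the exponential bound for
$n>2n_0$.

Write $M^n=(AUA\cdots UA)U$, and number the factors $A$ from the right by
$0,\dots,n-1$. Let $n_0\leq j\leq n-1-n_0$. By Lemma \ref{l:conv} with
$s=r$, every chain in $\supp a$ has its $j$th point in the set $Z$ of
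\eqref{eq:Z}. On the other hand, $(I-\Pi^2)A=(I+\Pi)(I-\Pi)A$ is supported
in $\supp a\setminus Z$. By Lemma \ref{l:chain}, replacing the $j$th
factor $A$ by $\Pi^2A$ changes the product by $\cO(h^\infty)$. The new
factor is still supported in $\supp a$, so the replacement can be
repeated.

We make it at $j=n_0,n_0+N,\dots,n_0+kN$, where
$k=\lfloor(n-1-2n_0)/N\rfloor=\cO(1)$. The result is
\[
M^n\equiv M^{n-n_0-1-kN}\,\Pi\,(\Pi M^N\Pi)^k\,\Pi\,M^{n_0+1}.
\]
By \eqref{eq:triv} and \eqref{eq:block},
$\|M^n\|\leq Ce^{-\gamma kNT}+\cO(h^\infty)$. The remainder can be
absorbed, because $kN\leq L\log(1/h)$. Finally $kN\geq n-2n_0-N$, and
\eqref{eq:n0} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{pr}

Let $z$ satisfy \eqref{eq:z}, and put
\[
\nu=-\Im z/h\in[0,\gamma-\epsilon_0/2],\qquad\zeta=e^{iTz/h},\qquad
|\zeta|=e^{\nu T}.
\]
We first invert $I-\zeta M$. Choose $L$ with
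$\epsilon_0(LT-c_0)>\lambda_0c_0$, and let
$n_1=\lfloor L\log(1/h)\rfloor$. Proposition \ref{p:long} gives
\[
\|(\zeta M)^n\|\leq Ch^{-c_0\nu}\min\big(1,e^{-\epsilon_0(nT-t_h)/2}\big),
\qquad0\leq n\leq n_1 .
\]
At $n=n_1$ the right side tends to $0$ with $h$. Hence
\begin{equation}\label{eq:inv}
\|(I-\zeta M)^{-1}\|
=\Big\|\big(I-(\zeta M)^{n_1}\big)^{-1}\sum_{n<n_1}(\zeta M)^n\Big\|
\leq Ch^{-c_0\nu}\log(1/h).
\end{equation}

Now let $u\in C^\infty(X)$. Since $P-z=P_z+iW$, Duhamel's formula gives
\[
(I-\zeta M)Au=\frac ih\int_0^TAe^{-it(P-z)/h}(P_zu+iWu)\,dt
+\zeta AU(I-A)u .
\]
By Egorov's theorem, $Ae^{-itP/h}\equiv e^{-itP/h}\Op(a_t)$ with
$\supp a_t\subset\varphi_{-t}(\supp a)$. Lemma \ref{l:a}(i) shows that the
term containing $W$ is $\cO(h^\infty)\|u\|_{H^m_h}$. By
Lemma \ref{l:a}(iii), the wave front set of $\Op(a_T)(I-A)$ does not meet
$\Gamma$, so the last term is bounded by \eqref{eq:prop} with $B'=0$. Thus
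\begin{equation}\label{eq:red1}
\|(I-\zeta M)Au\|\leq Ch^{-1}\|P_zu\|+\cO(h^\infty)\|u\|_{H_h^m}.
\end{equation}
By Lemma \ref{l:a}(ii) we can also use \eqref{eq:prop} with $B=I$ and
$B'=A$:
\begin{equation}\label{eq:red2}
\|u\|_{H_h^m}\leq C\|Au\|+Ch^{-1}\|P_zu\|+\cO(h^\infty)\|u\|.
\end{equation}
Combining \eqref{eq:inv}, \eqref{eq:red1} and \eqref{eq:red2}, and
absorbing the remainders, we arrive at
\begin{equation}\label{eq:final}
\|u\|_{H_h^m}\leq Ch^{-1-c_0\nu}\log(1/h)\,\|P_zu\| .
\end{equation}
By density this holds for all $u\in H^m_h$.

By \eqref{eq:ell}, $P_z:H_h^m\to L^2$ is a Fredholm operator whose index
does not depend on $z$. When $\Im z>0$, both $P_z$ and its adjoint are
injective, because $W\geq0$. So the index is zero, and \eqref{eq:final}
shows that $P_z$ is invertible in the region \eqref{eq:z}, with the bound
\eqref{eq:t1}. \qed

\end{document}
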